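\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bfseries Legendre Pairs of Even Order over Fourth and Eighth Roots of Unity}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the known supply of Legendre pairs of even order in two directions. For every prime power $q\equiv 1\pmod 4$, we give an explicit quaternary Legendre pair over the noncyclic group $\Z_2\times\gf(q^2)$. This reaches infinitely many orders missed by the constructions of Jedwab and Pender. For odd prime powers $r$ and $r-2$, and for prime powers $r\equiv1\pmod 8$ and $(r-3)/2$, we give a Legendre pair of length $r-1$ that is quaternary except for two entries, which are primitive eighth roots of unity. Neither construction settles a new case of the conjecture of Kotsireas and Winterhof, which requires both a cyclic group and a quaternary alphabet.
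\end{abstract}

\noindent{\small\textbf{Keywords.} Legendre pairs; quaternary arrays; negacyclic conference matrices; Hadamard matrices.}

\section{Introduction}\label{sec:intro}

A Legendre pair consists of two sequences whose periodic autocorrelations add up to $-2$ at each nonzero shift. Binary examples have odd length. Kotsireas and Winterhof \cite{KW} found that even lengths become possible over the alphabet $\{\pm1,\pm i\}$, and that a pair of length $N$ over this alphabet produces a quaternary Hadamard matrix of order $2N+2$. They proposed the following statement, which implies the Hadamard conjecture.

\begin{conjecture}[\cite{KW}]\label{conj}
Every even positive integer is the length of a quaternary Legendre pair.
\end{conjecture}

To our knowledge, the only general constructions are the following two.

\begin{result}[Jedwab and Pender \cite{JP}]\label{res:JP}
Let $N$ be even. A quaternary Legendre pair of length $N$ exists if $2N+1$ is a prime power, and also if $N/2$ is an odd prime and $N-1$ is a prime power.
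\end{result}

Finitely many further lengths have been found by computer \cite{KW,KKW}, most recently by Lebedev \cite{Leb} and Verma \cite{Ver}. The definition has also been widened in two ways. Binary pairs indexed by an arbitrary finite abelian group are studied in \cite{ABH,DK}, and pairs over the $k$th roots of unity are studied by Kotsireas, Liu, and Winterhof \cite{KLW}. We prove one theorem in each of these directions.

\begin{theorem}\label{thm:1}
For every prime power $q\equiv1\pmod4$, there is a quaternary Legendre pair over the additive group $\Z_2\times\gf(q^2)$. Consequently there is a quaternary Hadamard matrix of order $4q^2+2$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $r\ge5$ be an odd prime power, and suppose that
\begin{enumerate}
\item[(i)] $r-2$ is a prime power, or
\item[(ii)] $r\equiv1\pmod8$ and $(r-3)/2$ is a prime power.
\end{enumerate}
Then there is a Legendre pair $(a,b)$ of length $r-1$ in which two entries of $a$ are primitive eighth roots of unity and all other entries of $a$ and $b$ lie in $\{\pm1,\pm i\}$.
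\end{theorem}

The second family of Result~\ref{res:JP} is indexed by $\Z_2\times\gf(p)$. It needs $2p-1$ to be a prime power, and is not known to be infinite. Theorem~\ref{thm:1} is a counterpart that involves no second prime power. Infinitely many of its orders $N=2q^2$ lie outside Result~\ref{res:JP}, beginning with $162$, $578$, $1250$, $1682$. Indeed, if $q=s^2$ for an odd prime power $s$, then $N/2$ is composite and
\[
2N+1=(2s^2-2s+1)(2s^2+2s+1)
\]
is a product of two coprime factors greater than $1$. Theorem~\ref{thm:1} owes much to Leung and Momihara \cite{LM}, who obtained real Hadamard matrices of order $4(2q^2+1)$ from difference families in the same groups. The underlying design is theirs. We add its quaternary form, with a closed formula and a short proof.

Theorem~\ref{thm:2} concerns ordinary sequences, and we believe it to be new. The only general construction we know for length $r-1$ uses $m$-sequences over the $p$th roots of unity, where $p$ is the characteristic of $\gf(r)$ \cite{KLW}. Here the alphabet has fixed size $8$. The lengths covered include
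\[
88,\ 102,\ 108,\ 126,\ 136,\ 150,\ 192,
\]
at none of which we know of a quaternary pair.

Both theorems fall short of a new case of Conjecture~\ref{conj}: in the first the group is not cyclic, and in the second two entries are not quaternary. Proposition~\ref{prop:no} shows that the second defect is unavoidable for pairs of the shape we use.

Section~\ref{sec:back} fixes notation. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:first} and~\ref{sec:second}, and Section~\ref{sec:open} lists what remains open.

\section{Background}\label{sec:back}

\subsection*{Arrays and their Correlations}

An \emph{array} over a finite abelian group $G$ is a function $a\colon G\to\mathbb{C}$. It is \emph{binary}, \emph{ternary}, or \emph{quaternary} if its values lie in $\{\pm1\}$, $\{0,\pm1\}$, or $\{\pm1,\pm i\}$, respectively. An array over $\Z_N$ is a \emph{sequence of length $N$}, and we then write $a_k$ for $a(k)$. Put
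\[
R_{a,b}(u)=\sum_{z\in G}a(z)\overline{b(z+u)},\qquad R_a=R_{a,a}.
\]
Two arrays $a,b$ whose values have modulus $1$ form a \emph{Legendre pair over $G$}, of \emph{order} $|G|$, if
\[
R_a(u)+R_b(u)=-2\qquad\text{for every nonzero }u\in G.
\]

For real arrays $w$ and $x$, let
\[
\G(w,x)=\tfrac{1+i}{2}\,w+\tfrac{1-i}{2}\,x.
\]
Restricted to pairs of binary arrays, this is the inverse Gray map, a bijection onto the quaternary arrays. Expanding the correlation gives
\begin{equation}\label{eq:gray}
R_{\G(w,x)}=\tfrac12(R_w+R_x)+\tfrac i2(R_{w,x}-R_{x,w}).
\end{equation}

\subsection*{Multiplicative Characters}

Multiplicative characters of a finite field take the value $0$ at $0$, and $\chi$ denotes the quadratic character of the field in question. We need one standard sum.

\begin{proposition}\label{prop:char}
Let $\lambda$ be a nontrivial multiplicative character of a finite field $F$, viewed as an array over $(F,+)$. Then $R_\lambda(y)=-1$ for $y\neq0$.
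\end{proposition}

\begin{proof}
As $z$ runs through $F\setminus\{-y\}$, the quotient $z/(z+y)$ runs through $F\setminus\{1\}$. Since $\lambda$ sums to $0$ over $F$, we get $R_\lambda(y)=-\lambda(1)$.
\end{proof}

\subsection*{Hadamard Matrices}

The matrix construction of \cite{KW,KLW} does not require the group to be cyclic.

\begin{proposition}\label{prop:had}
Let $(a,b)$ be a quaternary Legendre pair over an abelian group $G$ of order $N$, where the entries of $a$ sum to $0$ and those of $b$ sum to $1+i$. Then there is a quaternary Hadamard matrix of order $2N+2$, that is, a square matrix $H$ of this order over $\{\pm1,\pm i\}$ with $HH^*=(2N+2)I$.
\end{proposition}

\begin{proof}
Let $X=(a(z-y))_{y,z\in G}$ and $Y=(b(z-y))_{y,z\in G}$. Let $\mathbf 1$ be the all-one column and $J=\mathbf 1\mathbf 1^T$. The matrices $X,Y,X^*,Y^*$ commute because $G$ is abelian, and $XX^*+YY^*=(2N+2)I-2J$. Set
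\[
H=\begin{pmatrix}
-1&i&\mathbf 1^T&\mathbf 1^T\\
-i&1&\mathbf 1^T&-\mathbf 1^T\\
\mathbf 1&\mathbf 1&X&Y\\
\mathbf 1&-\mathbf 1&Y^*&-X^*
\end{pmatrix}.
\]
These relations show that the last $2N$ rows are pairwise orthogonal. The first two rows are orthogonal to each other. They are orthogonal to the rest because every row and column of $X$ has sum $0$ and every row and column of $Y$ has sum $1+i$.
\end{proof}

\section{The First Construction}\label{sec:first}

\subsection*{Proof of Theorem~\ref{thm:1}}

Let $q\equiv1\pmod4$ be a prime power, and let $g$ be a primitive element of $F=\gf(q^2)$. We use two arrays over $F$ that agree up to sign away from $0$, but whose autocorrelations at nonzero shifts are $-1$ and $+1$.

The first is the quartic character $\lambda(g^k)=i^k$. By Proposition~\ref{prop:char},
\begin{equation}\label{eq:lambda}
R_\lambda(0)=q^2-1,\qquad R_\lambda(y)=-1\quad\text{for }y\ne0.
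\end{equation}
For the second, let $L_j=g^j\,\gf(q)$ for $0\le j\le q$. These are the one-dimensional $\gf(q)$-subspaces of $F$. Write $e_j$ for the indicator function of $L_j$, and put
\[
\mu=\sum_{j=0}^q i^j e_j .
\]
Since $q+1\equiv2\pmod4$, we have $\mu(0)=\sum_{j=0}^q i^j=1+i$. If $k=j+(q+1)n$ with $0\le j\le q$, then $g^k\in L_j$, and so
\begin{equation}\label{eq:sign}
\mu(g^k)=i^j=(-1)^n\lambda(g^k).
\end{equation}
We have $R_{e_j}=q\,e_j$. For $j\ne l$, the function $R_{e_j,e_l}$ is identically $1$ because $F=L_j\oplus L_l$. Hence
\[
R_\mu(y)=q\sum_{j=0}^q e_j(y)+\sum_{j\ne l}i^{j-l}
=q\sum_{j=0}^q e_j(y)+|1+i|^2-(q+1).
\]
Each nonzero $y$ lies in exactly one $L_j$, so
\begin{equation}\label{eq:mu}
R_\mu(0)=q^2+1,\qquad R_\mu(y)=1\quad\text{for }y\ne0.
\end{equation}

Define also $h(0)=1$ and $h(y)=i\chi(y)$ for $y\in F\setminus\{0\}$. Since $\chi(-1)=1$ in $F$, Proposition~\ref{prop:char} gives
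\begin{equation}\label{eq:h}
R_h(y)=R_\chi(y)-i\chi(y)+i\chi(-y)=-1\quad\text{for }y\ne0.
\end{equation}

For $x\in\Z_2=\{0,1\}$ and $y\in F$, set
\[
a(x,y)=\tfrac{1+i}{2}\bigl(\lambda(y)+i(-1)^x\mu(y)\bigr),
\qquad
b(x,y)=i^x\,h(y).
\]
The array $b$ is quaternary. So is $a$, because $a(x,0)=-(-1)^x$ and, by \eqref{eq:sign},
\[
a(x,g^k)=\begin{cases}
i^{k+1}&\text{if $x+\lfloor k/(q+1)\rfloor$ is even},\\
i^{k}&\text{otherwise.}
\end{cases}
\]

When $R_a(u,y)$ is expanded, the terms involving both $\lambda$ and $\mu$ carry a factor $(-1)^x$ and cancel on summing over $x$. Thus
\[
R_a(u,y)=R_\lambda(y)+(-1)^uR_\mu(y).
\]
By \eqref{eq:lambda} and \eqref{eq:mu},
\[
R_a(0,y)=0\quad\text{for }y\neq0,\qquad R_a(1,y)=-2\quad\text{for all }y.
\]
For the second array, \eqref{eq:h} gives
\[
R_b(0,y)=2R_h(y)=-2\quad\text{for }y\ne0,\qquad
R_b(1,y)=(-i+i)R_h(y)=0\quad\text{for all }y.
\]
Therefore $(a,b)$ is a Legendre pair. The entries of $a$ sum to $0$ and those of $b$ sum to $1+i$, so Proposition~\ref{prop:had} supplies the Hadamard matrix. \qed

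\begin{remark*}
The four binary Gray components of $(a,b)$ form a difference family of the kind built by Leung and Momihara \cite{LM}, with the two components of $b$ coming from the squares of $F$. The idea of combining quartic cyclotomic classes with unions of the subspaces $L_j$ goes back to Xia and Liu \cite{XL}. By \eqref{eq:gray}, any such family whose blocks are symmetric yields a quaternary pair; for cyclic groups this is observed in \cite{JP,Leb}.
\end{remark*}

\section{The Second Construction}\label{sec:second}

\subsection*{Overview of Proof of Theorem~\ref{thm:2}}

Write $r-1=2m$, so that $m\ge2$. Unless stated otherwise, sequences in this section have length $2m$. Call such a sequence $w$ \emph{$m$-periodic} if $w_{k+m}=w_k$ for all $k$, and \emph{$m$-antiperiodic} if $w_{k+m}=-w_k$ for all $k$. Let $E$ be the sequence with $E_0=1$, $E_m=-1$, and all other entries $0$. If $w$ is real and $m$-periodic, and $x$ is real and $m$-antiperiodic, then
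\begin{equation}\label{eq:cross}
R_{w,x}=R_{x,w}=0,\qquad R_{E,x}(u)=2x_u,\qquad R_{x,E}(u)=2x_{-u}.
\end{equation}
The first statement holds because the terms with indices $k$ and $k+m$ cancel, and the other two follow from the definition of $E$.

We combine one pair of each kind.

\begin{proposition}\label{prop:AB}
Let $r=2m+1\ge5$ be a prime power. There are $m$-periodic ternary sequences $A,B$, whose only zero entries are $A_0$ and $A_m$, such that $R_A(u)+R_B(u)=-4$ for $u\notin\{0,m\}$.
\end{proposition}

\begin{proposition}\label{prop:CD}
Suppose that $2m-1$ is a prime power, or that $m-1$ is a prime power congruent to $3$ modulo $4$. There are $m$-antiperiodic ternary sequences $C,D$, whose only zero entries are $C_0$ and $C_m$, and a sign $\varepsilon\in\{\pm1\}$, such that
\[
C_{-k}=\varepsilon C_k\quad\text{for all }k,\qquad
R_C(u)+R_D(u)=0\quad\text{for }u\notin\{0,m\}.
\]
\end{proposition}

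Conditions (i) and (ii) of Theorem~\ref{thm:2} are exactly the two hypotheses of Proposition~\ref{prop:CD}. Take $A,B,C,D,\varepsilon$ from the two propositions, let $\zeta=e^{\varepsilon\pi i/4}$, and define
\begin{equation}\label{eq:ab}
a=\G(A,C)+\zeta E,\qquad b=\G(B,D).
\end{equation}
Then $a_0=\zeta$ and $a_m=-\zeta$, and every other entry of $a$ and $b$ is quaternary.

Put $\gamma=(1-i)/2$. By \eqref{eq:gray} and \eqref{eq:cross},
\[
R_a(u)+R_b(u)=\tfrac12(R_A+R_B+R_C+R_D)(u)+R_E(u)
+2C_u\bigl(\zeta\overline\gamma+\varepsilon\,\overline\zeta\gamma\bigr).
\]
The number $\zeta\overline\gamma$ equals $i/\sqrt2$ when $\varepsilon=1$ and $1/\sqrt2$ when $\varepsilon=-1$, so the last term vanishes in both cases. For $u\notin\{0,m\}$ we have $R_E(u)=0$, and the right side is $\frac12(-4+0)=-2$. For $u=m$ we have
\[
(R_A+R_B)(m)=4m-2,\qquad (R_C+R_D)(m)=-(4m-2),\qquad R_E(m)=-2,
\]
and the right side is again $-2$. Theorem~\ref{thm:2} therefore follows from the two propositions.

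\begin{remark*}
Joining a periodic pair from one field to an antiperiodic pair from another is a classical route to real Hadamard matrices, used by Whiteman \cite{Whi} and Spence \cite{Spe}. Jedwab and Pender \cite{JP} made Whiteman's version quaternary. Our ingredients are closest to Spence's. The new point is that the symmetry of $C$, together with the choice of $\zeta$, removes the last term above.
\end{remark*}

\subsection*{Proof of Proposition~\ref{prop:AB}}

We take two periods of the Goethals--Seidel pair \cite{GS}, which also underlies the first family of Result~\ref{res:JP}. Let $g$ be a primitive element of $\gf(r)$ and set
\[
A_k=\chi(g^{2k}-1),\qquad B_k=\chi(g^{2k+1}-1).
\]
The claims about periodicity and zero entries are clear. For $u\notin\{0,m\}$, the element $c=g^{2u}$ is a square different from $1$. Proposition~\ref{prop:char} then gives
\[
R_A(u)+R_B(u)=2\sum_{z\ne0}\chi(z-1)\chi(cz-1)
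=2\bigl(R_\chi(1-c^{-1})-1\bigr)=-4,
\]
as required. \qed

\subsection*{Proof of Proposition~\ref{prop:CD}}

We first derive the properties we need of the negacyclic conference matrices of Delsarte, Goethals, and Seidel \cite{DGS}. Let $q$ be an odd prime power, let $g$ be a primitive element of $\gf(q^2)$, and put $\theta=g^{(q+1)/2}$. Since $\theta^q=-\theta$, the formula
\[
t(z)=(z-z^q)/\theta
\]
defines a $\gf(q)$-linear map from $\gf(q^2)$ onto $\gf(q)$ with kernel $\gf(q)$. For $k\in\Z$ let $s_k=\chi(t(g^k))$, where $\chi$ is the quadratic character of $\gf(q)$. Thus $s_k=0$ exactly when $q+1$ divides $k$. The element $g^{q+1}$ is a nonsquare of $\gf(q)$, and $t(z^{-1})=-t(z)/z^{q+1}$ for $z\neq0$. Hence
\begin{equation}\label{eq:s1}
s_{k+q+1}=-s_k,\qquad s_{-k}=\chi(-1)(-1)^ks_k.
\end{equation}
If $q+1$ does not divide $u$, then the linear map $z\mapsto(t(z),t(g^uz))$ has trivial kernel, and so is a bijection onto $\gf(q)^2$. Therefore $\sum_z\chi(t(z))\chi(t(g^uz))=0$. The product $s_ks_{k+u}$ has period $q+1$ in $k$, so
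\begin{equation}\label{eq:s2}
\sum_{k=0}^{q}s_ks_{k+u}=0\qquad\text{for }u\not\equiv0\pmod{q+1}.
\end{equation}

Suppose first that $q=2m-1$ is a prime power. Take $C_k=s_{2k}$ and $D_k=s_{2k+1}$. By \eqref{eq:s1}, these sequences are $m$-antiperiodic and $C_{-k}=\chi(-1)C_k$. Their only zero entries are $C_0$ and $C_m$. For $u\notin\{0,m\}$, \eqref{eq:s2} gives
\[
R_C(u)+R_D(u)=2\sum_{k=0}^{q}s_ks_{k+2u}=0.
\]

Suppose instead that $q=m-1$ is a prime power congruent to $3$ modulo $4$. Then $m/2$ is even, $\chi(-1)=-1$, and $s$ is itself an $m$-antiperiodic sequence of length $2m$. Define
\[
U_k=\begin{cases}s_k&\text{for even }k,\\0&\text{for odd }k,\end{cases}
\qquad
V_k=\begin{cases}0&\text{for even }k,\\s_{k+m/2}&\text{for odd }k.\end{cases}
\]
By \eqref{eq:s1} we have $U_{-k}=-U_k$, and for odd $k$,
\[
V_{-k}=s_{-k+m/2}=s_{k-m/2}=-s_{k+m/2}=-V_k.
\]
Take $C=U+V$ and $D=U-V+E$. These are $m$-antiperiodic ternary sequences whose only zero entries are $C_0$ and $C_m$, and $C_{-k}=-C_k$. Since $(U-V)_{-u}=-(U-V)_u$, the two cross-correlations between $E$ and $U-V$ cancel by \eqref{eq:cross}. Hence
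\[
R_C+R_D=2(R_U+R_V)+R_E.
\]
The sum $R_U(u)+R_V(u)$ is $0$ for odd $u$, and equals $R_s(u)$ for even $u$. By \eqref{eq:s2} it vanishes for all $u\notin\{0,m\}$, as does $R_E(u)$. \qed

\begin{example}
For $r=7$, Propositions~\ref{prop:AB} and~\ref{prop:CD} are satisfied with $\varepsilon=1$ by
\begin{align*}
A&=(0,+,-,0,+,-),& C&=(0,+,-,0,-,+),\\
B&=(+,-,+,+,-,+),& D&=(+,+,+,-,-,-).
\end{align*}
With $\zeta=e^{\pi i/4}$, formula \eqref{eq:ab} gives
\[
a=(\zeta,\,1,\,-1,\,-\zeta,\,i,\,-i),\qquad b=(1,\,-i,\,1,\,i,\,-1,\,i).
\]
At the shifts $1,2,3$, the autocorrelations of $a$ are $-2,0,-2$ and those of $b$ are $0,-2,0$.
\end{example}

\subsection*{The Eighth Roots Cannot Be Removed}

The pair \eqref{eq:ab} satisfies
\begin{equation}\label{eq:comp}
a_k+a_{k+m}=(1+i)A_k,\qquad b_k+b_{k+m}=(1+i)B_k\qquad\text{for all }k.
\end{equation}
One might hope to keep these sums and reach a quaternary pair by choosing the antiperiodic parts differently. This is impossible.

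\begin{proposition}\label{prop:no}
Let $m\ge2$, and let $A,B$ be $m$-periodic ternary sequences whose only zero entries are $A_0$ and $A_m$. Then no quaternary Legendre pair of length $2m$ satisfies \eqref{eq:comp}.
\end{proposition}

\begin{proof}
Suppose $(a,b)$ is such a pair. Comparing Gray components in \eqref{eq:comp} shows that
\[
a=\G(A+\eta E,\,C),\qquad b=\G(B,D)
\]
for a sign $\eta$ and binary $m$-antiperiodic sequences $C,D$. By \eqref{eq:gray} and \eqref{eq:cross}, for every $u\neq0$,
\begin{equation}\label{eq:no}
-2=\tfrac12(R_A+R_B+R_C+R_D+R_E)(u)+i\eta\,(C_u-C_{-u}).
\end{equation}
If $m$ is even, the imaginary part at $u=m/2$ gives $C_{m/2}=C_{-m/2}=-C_{m/2}$, which is impossible for a binary sequence.

If $m$ is odd, subtract the real part of \eqref{eq:no} at $u=m+1$ from that at $u=1$. The functions $R_A,R_B$ are $m$-periodic, $R_C,R_D$ are $m$-antiperiodic, and $R_E$ vanishes at both shifts. We obtain $R_C(1)+R_D(1)=0$, that is,
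\[
\sum_{k=0}^{m-1}C_kC_{k+1}+\sum_{k=0}^{m-1}D_kD_{k+1}=0.
\]
So exactly $m$ of these $2m$ terms equal $-1$, and their product is $-1$. But their product is also $(C_0C_m)(D_0D_m)=1$, a contradiction.
\end{proof}

\section{Open Cases}\label{sec:open}

The lengths up to $200$ covered by Theorem~\ref{thm:2}(i) are
\begin{gather*}
4,\,6,\,8,\,10,\,12,\,18,\,24,\,26,\,28,\,30,\,42,\,48,\,60,\,72,\,80,\,82,\\
102,\,108,\,126,\,138,\,150,\,168,\,180,\,192,\,198,
\end{gather*}
and those covered by Theorem~\ref{thm:2}(ii) are
\[
8,\,16,\,24,\,40,\,48,\,88,\,96,\,120,\,136,\,168.
\]
Up to length $100$, Conjecture~\ref{conj} remains undecided at $70$, $76$, $88$, $92$, $94$, $100$ \cite{KLW}. Over the eighth roots of unity, Theorem~\ref{thm:2} settles the length $88$ from this list.

We do not know whether Theorem~\ref{thm:1} extends to all prime powers $q\equiv3\pmod4$. For $q\equiv3\pmod8$, the corresponding real Hadamard matrices are studied by Leung, Momihara, and Xiang~\cite{LMX}.

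\end{document}
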